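\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pn}{\overline{\nabla}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gmod}{A^{\downarrow}\text{-}\mathrm{gmod}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}

\begin{document}
\title[Koszul and Ringel dualities via standardization]
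{Koszul and Ringel dualities for stratified algebras via standardization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk proved that a positively graded standardly stratified algebra
is Koszul if its standard and proper costandard modules have linear
tilting (co)resolutions, that these conditions pass to the Ringel and
Koszul duals, and that the two dualities commute. We give a short
self-contained proof. Both dualities come from one standardization
theorem, applied in the derived category of the original algebra: first
to the standard modules with the grading shift, and then to the proper
costandard modules with the diagonal shift.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A quasi-hereditary algebra $A$ has a Ringel dual $R(A)$, built from
tilting modules (\cite{Ri}), and a Koszul dual $E(A)$, built from
extensions between simple modules (\cite{CPS2,ADL1}). Both constructions
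have counterparts for standardly stratified algebras
(\cite{AHLU,Fr,ADL2}). Conditions under which they commute were found by
Mazorchuk and Ovsienko in \cite{MO}. Mazorchuk then showed that it is
enough to have linear tilting (co)resolutions, first for quasi-hereditary
algebras in \cite{Ma1}, and then in \cite{Ma2} for standardly stratified
algebras in the sense of \cite{CPS3}. In the latter setting infinite
dimensional algebras cannot be avoided.

The proof in \cite{Ma2}, the only one we know, has three stages. It
develops a tilting theory for several classes of infinite filtrations,
and it constructs three Ringel antiequivalences. It then adapts the
arguments of \cite{Ma1} to the abelian category of linear complexes of
tilting modules, whose derived category is controlled by the Koszul
duality functor of \cite{MOS}. Our purpose is to give a simpler proof of
the same result, which reads as follows (the terminology is explained in
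Section~\ref{s2}).

\begin{theorem}[\cite{Ma2}]\label{main}
Call a locally finite, positively graded, standardly stratified algebra
{\em balanced} if
\begin{enumerate}[(a)]
\item the standard filtrations of its indecomposable projective modules
are finite;
\item its standard modules have linear tilting coresolutions;
\item its proper costandard modules have linear tilting resolutions.
\end{enumerate}
For a balanced algebra $A$ we have:
\begin{enumerate}[(i)]
\item $A$ is Koszul.
\item $R(A)$, $E(A)$, $E(R(A))$ and $R(E(A))$ are balanced.
\item In the derived category, each simple $A$-module is isomorphic to a
linear complex of tilting modules.
\item The graded standardly stratified algebras $R(E(A))$ and $E(R(A))$
are isomorphic.
\end{enumerate}
\end{theorem}

The projective and tilting modules $P$ and $T$ are the projective and
injective objects among the iterated extensions of the standard modules
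$\Delta\sh{n}$. Let $L$ be the sum of the simple $A$-modules, and let $S$
be the complex which corresponds to the simple modules of the Ringel
dual. The key observation is that $L$ and $S$ play the same roles among
the iterated extensions of the proper costandard modules $\pn[n]\sh{-n}$.
One standardization theorem therefore yields both rows of the table
\begin{displaymath}
\begin{array}{c|c|c|c}
\text{triple}&\text{shift}&\text{algebra}&\text{its Ringel dual}\\ \hline
(P,\Delta,T)&\sh{1}&A&R(A)\\
(L,\pn,S)&[1]\sh{-1}&E(A)&E(R(A))
\end{array}
\end{displaymath}
The second row gives at once the stratification of $E(A)$, its tilting
modules, and statement (iv). We need neither the abelian category of
linear complexes nor a Koszul duality equivalence. Beyond basic
homological algebra, the only result we quote is the derived Morita
theorem.

Several ingredients have earlier sources. Standardization is due to Dlab
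and Ringel (\cite{DR}); see \cite{ES} for stratified algebras and
\cite{MS,AT2} for triangulated categories. Theorem~\ref{stand} is a graded
variant of the self-dual formulation of Ringel duality by Adachi and
Tsukamoto (\cite{AT1}). We prove it because our algebras are infinite
dimensional. Filtering simple modules by shifted (co)standard modules in
the derived category goes back to Cline, Parshall and Scott
(\cite{CPS1,CPS2}). From \cite{Ma1,Ma2} we keep the idea of proving (iii)
by two opposite estimates, and the deduction of (i) from (iii).

Section~\ref{s2} fixes the conventions. Section~\ref{s3} contains what we
need about filtrations and tilting modules. Standardization and Ringel
duality are treated in Section~\ref{s4}, and Theorem~\ref{main} is proved
in Section~\ref{s5}. Section~\ref{s6} gives two examples.

\section{Graded stratified algebras}\label{s2}

Fix a field $\Bbbk$ and a finite set $\Lambda$. We call a $\Bbbk$-algebra
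$A=\bigoplus_{i\geq0}A_i$ {\em positively graded} if all $A_i$ are finite
dimensional and $A_0$ has a basis of orthogonal idempotents $e_\lambda$,
$\lambda\in\Lambda$. Modules are graded left modules unless we say
otherwise. We put $(M\sh{j})_i=M_{i+j}$ and write $M^*$ for the graded
dual. The {\em labels} of $M$ are the $\mu\in\Lambda$ with $e_\mu M\neq0$.
The category $\gmod$ consists of the modules with finite dimensional
components and with degrees bounded below.

Let $\cD(A)$ be the derived category of all graded modules. We write
$\hom$ for its morphisms, and put $\ext^i(X,Y)=\hom(X,Y[i])$ and
\begin{displaymath}
\Ext^i(X,Y)=\bigoplus_{j\in\mathbb{Z}}\ext^i(X,Y\sh{j}),\qquad \Hom=\Ext^0.
\end{displaymath}
Iterated extensions always have finitely many steps.

Let $P(\lambda)=Ae_\lambda$, let $L(\lambda)$ be its simple top, and let
$I(\lambda)=(e_\lambda A)^*$. Omitting $\lambda$ from the name of a family
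of objects means taking the direct sum over $\Lambda$. Thus $P=A$ and
$L=A_0$.

Let $\preceq$ be a preorder on $\Lambda$, with strict part $\prec$ and
associated equivalence $\sim$. Let $K(\lambda)\subset P(\lambda)$ be
generated by all $e_\mu P(\lambda)$ with $\mu\succ\lambda$. The
{\em standard module} is $\Delta(\lambda)=P(\lambda)/K(\lambda)$. The
{\em proper costandard module} $\pn(\lambda)$ is the largest submodule of
$I(\lambda)$ whose quotient by $L(\lambda)$ has no label $\succeq\lambda$.
We call $A$ {\em standardly stratified} if, for each $\lambda$, all labels
of $\Delta(\lambda)$ are $\preceq\lambda$ and $K(\lambda)$ has a finite
filtration by shifts of modules $\Delta(\mu)$ with $\mu\succ\lambda$. So
condition (a) is part of the definition, as it is in \cite{Ma2}.

A filtration $M=M^{(0)}\supseteq M^{(1)}\supseteq\cdots$ is
{\em convergent} if, for every $d$, almost all $M^{(k)}$ are concentrated
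in degrees $>d$. Let $\cF^{\downarrow}(\Delta)$ consist of the iterated
extensions of those modules in $\gmod$ which have a convergent filtration
whose nonzero factors are shifted standard modules. Define
$\cF^{\downarrow}(\pn)$ in the same way. A {\em tilting module} is a module
which lies in both classes. By $T(\lambda)$ we mean an indecomposable
tilting module which contains $\Delta(\lambda)$ with quotient in
$\cF^{\downarrow}(\Delta)$; it is unique by Lemma~\ref{tilt}. Conditions
(b) and (c) presuppose these modules, and for the dual algebras we will
construct them. We put
\begin{displaymath}
R(A)=\Hom(T,T),\qquad
E(A)=\Big(\bigoplus_{n\geq0}\ext^n(L,L\sh{-n})\Big)^{\op},
\end{displaymath}
where $\Hom$ and $\ext$ are multiplied by composition. The algebra $E(A)$
is positively graded by $n$, and the duality $*$ gives
$E(A^{\op})\cong E(A)^{\op}$. We call a standardly stratified algebra
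{\em adapted} if all $T(\lambda)$ exist, all $T(\lambda)/\Delta(\lambda)$
have finite standard filtrations, and $R(A)$ is positively graded, the
$e_\lambda$ being the projections onto the $T(\lambda)$.

A complex of projective or tilting modules is {\em linear} if it is bounded
on the right and its term in position $i$ is a finite direct sum of modules
$P(\mu)\sh{i}$ or $T(\mu)\sh{i}$, respectively. For $X,Y\in\cD(A)$ define
the set of {\em weights}
\begin{displaymath}
\wt(X,Y)=\{i+j\,:\,\ext^i(X,Y\sh{j})\neq0\},
\end{displaymath}
and call $(X,Y)$ {\em pure} if $\wt(X,Y)\subseteq\{0\}$. Minimal projective
resolutions give two facts. First, a complex $X$ whose total cohomology
lies in $\gmod$ and is bounded is isomorphic to a linear complex of
projectives if and only if $(X,L)$ is pure. Second, for modules $M$ and
$N$,
\begin{equation}\label{pos}
M_{<0}=0\ \text{ and }\ N_{>0}=0\quad\Longrightarrow\quad \wt(M,N)\leq0,
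\end{equation}
because the $i$-th term of the resolution of $M$ is concentrated in degrees
$\geq i$.

The algebra $A$ is {\em Koszul} if $(L,L)$ is pure; then $E(A)$ is the
opposite of the full Yoneda algebra of $L$. We call $A$ {\em standard
Koszul} if $(\Delta,L)$ and $(L,\pn)$ are pure, that is, if all
$\Delta(\lambda)$ and all right modules $\pn(\lambda)^*$ have linear
projective resolutions.

\begin{remark}
{\rm
We have made explicit some conventions of \cite{Ma2}. The restrictions on
labels in the definition of a standardly stratified algebra are those of
\cite{CPS3}, and are used tacitly in \cite{Ma2}. The word ``proper'' is
missing from (c) in the printed theorem, but the abstract and the proof
there concern proper costandard modules. Tilting coresolutions of standard
modules are finite there, as they are here. The opposite in $E(A)$ agrees
with \cite{Ma1} and with the example computed in \cite[Section~6]{Ma2}.
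}
\end{remark}

\section{Filtrations and tilting modules}\label{s3}

In this section $A$ is standardly stratified. By descending induction on
$\lambda$, the module $\Delta(\lambda)$ has a finite resolution by finitely
generated projectives, which starts with $P(\lambda)$ and continues with
sums of shifts of $P(\mu)$, $\mu\succ\lambda$. Hence, if a module $M$ has no
label $\succ\lambda$, then
\begin{equation}\label{supp}
\Hom(\Delta(\lambda),M)=e_\lambda M,\qquad \Ext^{>0}(\Delta(\lambda),M)=0.
\end{equation}
The same induction, with a dimension shift along $K(\lambda)$, gives
\begin{equation}\label{shift}
\Ext^1(\Delta,M)=0\quad\Longrightarrow\quad\Ext^{>0}(\Delta,M)=0.
\end{equation}
Finally, fix $\mu$ and $j$. If $M$ is concentrated in sufficiently high
degrees, then the projective resolutions of $\Delta(\mu)$ and $M$ show that
\begin{equation}\label{high}
\ext^*(\Delta(\mu)\sh{j},M)=0=\ext^*(M,\pn(\mu)\sh{j}).
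\end{equation}

\begin{lemma}\label{orth}
\begin{enumerate}[(i)]
\item The space $\ext^i(\Delta(\lambda),\pn(\mu)\sh{j})$ is $\Bbbk$ if
$\lambda=\mu$ and $i=j=0$, and is zero otherwise.
\item The module $\pn(\mu)$ is finite dimensional, and all labels of
$\pn(\mu)/L(\mu)$ are $\prec\mu$.
\item If $M\in\gmod$ has no label $\succeq\mu$, then
$\Ext^*(M,\pn(\mu))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\lambda\succeq\mu$ use \eqref{supp}. Otherwise $\Delta(\lambda)$
has no label $\succeq\mu$, whereas every nonzero submodule of $I(\mu)$ or
of $I(\mu)/\pn(\mu)$ has one. So $\Delta(\lambda)$ has no maps to shifts of
these two modules, which gives the claim for $i\leq1$. Now apply
\eqref{shift}.

(ii) By (i), $\dim e_\nu\pn(\mu)=\dim\Hom(P(\nu),\pn(\mu))$ is the number of
shifts of $\Delta(\mu)$ in the standard filtration of $P(\nu)$.

(iii) We prove that $\Ext^i$ vanishes by induction on $i$, the case $i<0$
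being trivial. By \eqref{high} we may assume that $M$ is finite
dimensional, and hence that $M=L(\lambda)$ with $\lambda\not\succeq\mu$.
Then $\Ext^i(M,\pn(\mu))$ lies in an exact sequence between
$\Ext^{i-1}(\Delta(\lambda)_{>0},\pn(\mu))$ and
$\Ext^i(\Delta(\lambda),\pn(\mu))$. These vanish by induction and by (i).
\end{proof}

Enumerate the classes of $\sim$ as $\Lambda_1,\dots,\Lambda_r$ so that the
class of $\mu$ precedes that of $\lambda$ whenever $\mu\prec\lambda$. The
next proposition supplies all proper costandard filtrations in this paper.
Its first part is well known for finite dimensional algebras (see
\cite{Fr}) and appears in \cite{Ma2}. Here both parts come from one
formula.

\begin{proposition}\label{filt}
\begin{enumerate}[(i)]
\item If $M\in\gmod$ and $\Ext^1(\Delta,M)=0$, then
$M\in\cF^{\downarrow}(\pn)$.
\item If $X\in\cD(A)$ has finite dimensional total cohomology, then $X$ is
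an iterated extension of objects $\pn(\mu)[-i]\sh{-j}$, each occurring
$\dim\ext^i(\Delta(\mu),X\sh{j})$ times.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J_k$ be the ideal generated by the $e_\mu$ with
$\mu\in\Lambda_k\cup\dots\cup\Lambda_r$, so that $J_1=A$ and $J_{r+1}=0$. By
\eqref{supp}, $\Ext^1(\Delta(\mu),\Delta(\nu))=0$ unless $\mu\prec\nu$. We
can therefore sort a standard filtration of $A$ so that later classes occur
in smaller submodules. Comparing labels, we see that the $J_k$ are terms of
the sorted filtration, and that $J_k/J_{k+1}$ is a finite direct sum of
shifts of $\Delta(\mu)$, $\mu\in\Lambda_k$.

Fix $k$, and put $\bar A=A/J_{k+1}$, $e=\sum_{\mu\in\Lambda_k}e_\mu$ and
$B=e\bar Ae$. For $\mu\in\Lambda_k$ we have $\Delta(\mu)=\bar Ae_\mu$. Hence
$e\bar A=e(J_k/J_{k+1})$ is a finitely generated projective $B$-module.
Multiplication $\bar Ae\otimes_BeM\to M$ is bijective for $M=\bar Ae_\mu$,
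and so also for $M=J_k/J_{k+1}$. For every $A$-module $Y$, adjunction now
gives a natural isomorphism of $A$-modules
\begin{equation}\label{layer}
\Hom_A(J_k/J_{k+1},Y)\cong\Psi\big(\Hom_A(\bar Ae,Y)\big),
\qquad \Psi=\Hom_B(e\bar A,{}_-).
\end{equation}
The functor $\Psi$ is exact. It sends the simple $B$-module with label $\mu$
to $(e_\mu\bar A/e_\mu B_{>0}\bar A)^*$. This is the largest submodule of
$I(\mu)$ whose quotient by $L(\mu)$ has all labels in
$\Lambda_1\cup\dots\cup\Lambda_{k-1}$. That set contains every
$\nu\prec\mu$ and no $\nu\succeq\mu$, so the submodule is $\pn(\mu)$ by
Lemma~\ref{orth}(ii).

(i) We have $\Ext^1(A/J_k,M)=0$. So the submodules $\Hom_A(A/J_k,M)$ filter
$M$ with factors $\Psi(Z)$, where $Z=\Hom_A(\bar Ae,M)\subseteq eM$. Refine
the filtration of $Z$ by the submodules $Z_{\geq d}$ to one with simple
factors, and apply $\Psi$. The result is convergent because $e\bar A$ is
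finitely generated.

(ii) Let $Y$ be an injective coresolution of $X$. The subcomplexes
$\Hom_A(A/J_k,Y)$ filter $Y$ with factors $\Psi(Z)$, where
$Z=\Hom_A(\bar Ae,Y)$. We have
$e_\mu H^i(Z)_j=\ext^i(\Delta(\mu),X\sh{j})$, and the sum of these spaces is
finite dimensional. So in $\cD(B)$ the complex $Z$ is an iterated extension
of shifted simple modules with these multiplicities. Apply $\Psi$.
\end{proof}

\begin{lemma}\label{inf}
Let $M\in\cF^{\downarrow}(\Delta)$ and $N\in\cF^{\downarrow}(\pn)$. Then
\begin{displaymath}
\Ext^{>0}(M,\pn)=0,\qquad \Ext^{>0}(\Delta,N)=0,\qquad \ext^1(M,N)=0.
\end{displaymath}
Moreover, $\Delta(\mu)\sh{j}$ occurs in $M$ exactly
$\dim\hom(M,\pn(\mu)\sh{j})$ times.
\end{lemma}

\begin{proof}
We may assume that $M$ and $N$ have convergent filtrations of the
respective kinds. By \eqref{high}, all claims except $\ext^1(M,N)=0$ reduce
to finite filtrations, and so to Lemma~\ref{orth}(i). Let
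$0\to N\to Y\to M\to0$ be exact. Since $\ext^1(M,N^{(k)}/N^{(k+1)})=0$, the
identity of $M$ lifts successively to compatible maps $M\to Y/N^{(k)}$.
These stabilize in each degree and define a splitting.
\end{proof}

\begin{lemma}\label{tilt}
The module $T(\lambda)$ is unique up to isomorphism, and all labels of
$T(\lambda)/\Delta(\lambda)$ are $\prec\lambda$.
\end{lemma}

\begin{proof}
Let $X$ be any tilting module which contains $\Delta(\lambda)$ with quotient
in $\cF^{\downarrow}(\Delta)$. By Lemma~\ref{inf}, the identity of
$\Delta(\lambda)$ extends to maps $T(\lambda)\to X\to T(\lambda)$. The
Fitting decompositions of their composite on the homogeneous components add
up to a decomposition of the module $T(\lambda)$. As $T(\lambda)$ is
indecomposable, the composite is invertible. So $T(\lambda)$ is a summand of
$X$, compatibly with $\Delta(\lambda)$. This proves uniqueness.

It remains to find one $X$ for which $X/\Delta(\lambda)$ has labels
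$\prec\lambda$. We use universal extensions as in \cite{Ri}. Start with
$X=\Delta(\lambda)$, and for $k=r,\dots,1$ replace $X$ by the middle term of
the universal extension
\begin{displaymath}
0\to X\to X'\to\bigoplus_{\mu\in\Lambda_k,\,j\in\mathbb{Z}}
\Delta(\mu)\sh{j}\otimes\ext^1(\Delta(\mu)\sh{j},X)\to0.
\end{displaymath}
The multiplicity spaces are finite dimensional and vanish for $j\gg0$, so
the right-hand term lies in $\cF^{\downarrow}(\Delta)$. By \eqref{supp} they
vanish unless $\mu\prec\lambda$. By \eqref{supp}, universality and the
previous steps, $\Ext^1(\Delta(\mu),X')=0$ for all
$\mu\in\Lambda_k\cup\dots\cup\Lambda_r$. The final module is tilting by
Proposition~\ref{filt}(i).
\end{proof}

\section{Standardization and Ringel duality}\label{s4}

Let $\mathcal{T}$ be a $\Bbbk$-linear triangulated category. Let $(1)$ be a
$\Bbbk$-linear automorphism of $\mathcal{T}$ which commutes with $[1]$ and
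preserves distinguished triangles up to sign. The graded spaces
\begin{displaymath}
\Mor(X,Y)=\bigoplus_{n\in\mathbb{Z}}\hom(X,Y(n))
\end{displaymath}
are composed in the obvious way. Given objects $\sD_\lambda$,
$\lambda\in\Lambda$, let $\cF$ be the class of iterated extensions of the
objects $\sD_\mu(n)$, including zero. Define $\cF_{\succ\lambda}$ and
$\cF_{\prec\lambda}$ by allowing only $\mu\succ\lambda$ and
$\mu\prec\lambda$, respectively. Three families $\sP_\lambda$,
$\sD_\lambda$, $\sT_\lambda$ form a {\em stratifying triple}
$(\sP,\sD,\sT)$ for $\preceq$ if the following conditions hold.
\begin{enumerate}
\item[(S1)] There are distinguished triangles
$\sK_\lambda\to\sP_\lambda\to\sD_\lambda\to{}$ and
$\sD_\lambda\to\sT_\lambda\to\sC_\lambda\to{}$ with
$\sK_\lambda\in\cF_{\succ\lambda}$ and $\sC_\lambda\in\cF_{\prec\lambda}$.
\item[(S2)] $\Mor(\sP,\sD[i])=0=\Mor(\sD,\sT[i])$ for $i\neq0$.
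\item[(S3)] $\Mor(\sD_\mu,\sD_\lambda[i])=0$ for all $i$, unless
$\mu\preceq\lambda$.
\item[(S4)] The algebras $\Mor(\sP,\sP)$ and $\Mor(\sT,\sT)$ are positively
graded, the $e_\lambda$ being the projections onto the given summands.
\end{enumerate}
These conditions are self-dual. Indeed, equip $\mathcal{T}^{\op}$ with the
automorphism $(-1)$, which interchanges the two arguments of $\Mor$. Then
$(\sT,\sD,\sP)$ is a stratifying triple in $\mathcal{T}^{\op}$ for
$\preceq^{\op}$.

Superscripts will indicate the algebra to which a module belongs.

\begin{theorem}[Standardization]\label{stand}
Let $(\sP,\sD,\sT)$ be a stratifying triple for $\preceq$. Put
$B=\Mor(\sP,\sP)^{\op}$ and $F=\Mor(\sP,{}_-)$.
\begin{enumerate}[(i)]
\item The algebra $B$ is standardly stratified for $\preceq$, and
$\Delta^B(\lambda)=F\sD_\lambda$.
\item The algebra $B$ is adapted, $T^B(\lambda)=F\sT_\lambda$, and $F$
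induces an isomorphism $\Mor(\sT,\sT)\cong R(B)$.
\item Let $\sN$ be an object such that $\Mor(\sN,\sD_\mu[i])$ is $\Bbbk$, in
degree zero, for $(\mu,i)=(\lambda,0)$, and is zero otherwise. Then
$\pn^B(\lambda)^*\cong\Mor(\sN,\sP)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (S2), $F$ turns triangles with terms in $\cF$ into short exact sequences.
We have $F\sP_\lambda=Be_\lambda$ and $F(X(1))=(FX)\sh{1}$. By (S1) and
(S3), the space $e_\mu F\sD_\lambda=\Mor(\sP_\mu,\sD_\lambda)$ vanishes
unless $\mu\preceq\lambda$. The kernel $F\sK_\lambda$ of
$Be_\lambda\twoheadrightarrow F\sD_\lambda$ has a finite filtration by shifts
of the modules $F\sD_\mu$, $\mu\succ\lambda$, which are quotients of the
$Be_\mu$. So this kernel is $K^B(\lambda)$, and (i) follows.

Let $H$ be either $\Mor({}_-,\sT_\lambda)$ or $\Mor(\sN,{}_-)^*$. This
contravariant functor also turns triangles in $\cF$ into short exact
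sequences. The space $H(\sP)$ is a $B$-module, and composition gives a
natural map $H(X)\to\Hom_B(FX,H(\sP))$. We claim that, for $X\in\cF$,
\begin{equation}\label{yoneda}
H(X)\xrightarrow{\ \sim\ }\Hom_B(FX,H(\sP)),\qquad
\Ext_B^{>0}(FX,H(\sP))=0.
\end{equation}
This holds for $X=\sP_\mu(n)$ by the Yoneda lemma. Let $X'\to X\to X''\to{}$
be a triangle in $\cF$, and assume \eqref{yoneda} for $X'$. Since
$H(X)\to H(X')$ is onto, so is $\Hom_B(FX,H(\sP))\to\Hom_B(FX',H(\sP))$. The
long exact sequence then shows that \eqref{yoneda} holds for $X$ if and only
if it holds for $X''$. By (S1) and descending induction on $\mu$, it holds
for all $\sD_\mu(n)$, and hence on $\cF$.

Take $H=\Mor({}_-,\sT_\lambda)$. The module $H(\sP)=F\sT_\lambda$ contains
$\Delta^B(\lambda)$, and the quotient $F\sC_\lambda$ has a finite standard
filtration. By \eqref{yoneda} and Proposition~\ref{filt}(i), $F\sT_\lambda$
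is a tilting module. By \eqref{yoneda} again,
$\Mor(\sT,\sT)\cong\Hom_B(F\sT,F\sT)$. In view of (S4), the modules
$F\sT_\lambda$ are indecomposable and (ii) follows.

Take $H=\Mor(\sN,{}_-)^*$. Then $H(\sP)$ is finite dimensional, since
$\sP\in\cF$. By \eqref{yoneda} and Proposition~\ref{filt}(ii), it is an
iterated extension with the single factor $\pn^B(\lambda)$. This proves
(iii).
\end{proof}

We use the derived Morita theorem in the following form (\cite{Ric} and
\cite[Sections~4.2 and~9.2]{Ke}, with graded modules viewed as modules over a
$\Bbbk$-linear category). Suppose that a module $T$ has a finite resolution
by finitely generated projectives, that $\Ext^{>0}(T,T)=0$, and that $A$ lies
in the triangulated subcategory generated by the shifts of summands of $T$.
Put $R=\Hom(T,T)$. Then
\begin{displaymath}
\Phi=\mathbf{R}\Hom_A(T,{}_-):\cD(A)\to\cD(R^{\op})
\end{displaymath}
is an equivalence commuting with $\sh{1}$, with inverse
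${}_-\otimes^{\mathbf{L}}_RT$.

\begin{corollary}[Ringel duality]\label{ringel}
Let $A$ be adapted and $R=R(A)$.
\begin{enumerate}[(i)]
\item The algebra $R$ is standardly stratified for $\preceq^{\op}$ and
adapted, and $R(R)\cong A$. Moreover,
\begin{gather*}
\Delta^R(\lambda)=\Hom(\Delta(\lambda),T),\qquad
T^R(\lambda)=\Hom(P(\lambda),T),\\
\pn^R(\lambda)^*=\Hom(T,\pn(\lambda)).
\end{gather*}
\item The functor $\Phi$ is an equivalence. It matches linear complexes of
tilting $A$-modules with linear complexes of projective right $R$-modules,
and $\Phi\pn(\lambda)=\pn^R(\lambda)^*$.
\item If $R$ is standard Koszul, then $A$ is balanced.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \eqref{supp} and Lemmas~\ref{inf} and~\ref{tilt}, $(P,\Delta,T)$ is a
stratifying triple in $\cD(A)$ with $(1)=\sh{1}$. Apply Theorem~\ref{stand}
to the dual triple, with $\sN=\pn(\lambda)$.

(ii) The module $T$ has a finite standard filtration. So it has a finite
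resolution by finitely generated projectives, and
$\Ext^{>0}(T,T\oplus\pn)=0$. By ascending induction, each $\Delta(\lambda)$
lies in the triangulated subcategory generated by the $T(\mu)\sh{j}$, and
hence so does $A$. Thus the Morita theorem applies. Its inverse functor acts
termwise on right bounded complexes of projectives, and sends $e_\lambda R$
to $T(\lambda)$.

(iii) The functor $\Phi^{-1}$ turns a linear projective resolution of
$\pn^R(\lambda)^*$ into a linear tilting resolution of $\pn(\lambda)$. By (i)
for $R$, the functor $\Hom_R({}_-,T^R)$ sends $\Delta^R(\lambda)$ to
$\Delta(\lambda)$ and $P^R(\mu)\sh{-i}$ to $T(\mu)\sh{i}$. As
$\Ext_R^{>0}(\Delta^R,T^R)=0$, it turns the finite linear projective
resolution of $\Delta^R(\lambda)$ into a linear tilting coresolution of
$\Delta(\lambda)$.
\end{proof}

\section{Proof of the main theorem}\label{s5}

From now on $A$ is balanced and $R=R(A)$.

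\begin{lemma}\label{adapted}
The algebra $A$ is adapted.
\end{lemma}

\begin{proof}
Define $\Lambda\times\Lambda$ matrices $V(q)$ and $W(q)$ by
\begin{align*}
V_{\lambda\mu}&=\sum_j\dim\hom(\Delta(\mu),T(\lambda)\sh{j})\,q^j
\in\mathbb{Z}((q)),\\
W_{\lambda\mu}&=\sum_j\dim\hom(T(\lambda),\pn(\mu)\sh{j})\,q^j
\in\mathbb{Z}((q^{-1})).
\end{align*}
By Lemmas~\ref{inf} and~\ref{tilt}, these entries vanish unless
$\mu\preceq\lambda$. For $\mu\sim\lambda$ we have
$W_{\lambda\mu}=\delta_{\lambda\mu}$ and
$V_{\lambda\mu}\in\delta_{\lambda\mu}+q\mathbb{Z}[[q]]$.

Let the coefficient of $q^i$ in $M_{\lambda\mu}\in\mathbb{Z}[q]$ be the
multiplicity of $T(\mu)\sh{i}$ in the linear coresolution of
$\Delta(\lambda)$. Let the coefficient of $q^i$ in
$N_{\lambda\mu}\in\mathbb{Z}[[q]]$ be the multiplicity of $T(\mu)\sh{-i}$ in
the linear resolution of $\pn(\lambda)$. Apply $\Hom({}_-,\pn)$ to the
coresolution and $\Hom(\Delta,{}_-)$ to the resolution. Both stay exact,
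because their terms are acyclic by Lemma~\ref{inf}, the coresolution is
finite, and $\Delta$ has finite projective dimension. Euler characteristics
give
\begin{displaymath}
M(-q)\,W(q)=1,\qquad N(-q)\,V(q)=1.
\end{displaymath}

As $W$ is unitriangular, so is $M$. Hence $W=M(-q)^{-1}$ has polynomial
entries. The matrix $V$ is block triangular, and its diagonal blocks are
power series with constant term $1$. So the same holds for $N$. Hence $N(0)$
is unitriangular, and $V=N(-q)^{-1}$ has entries in $\mathbb{Z}[[q]]$. Now
$M(0)W(0)=1$ and $N(0)V(0)=1$ are products of unitriangular matrices with
nonnegative entries. This forces $W(0)=V(0)=1$.

Since $W$ is polynomial, $T(\lambda)/\Delta(\lambda)$ has a finite standard
filtration by Lemma~\ref{inf}. The graded dimension of
$\Hom(T(\lambda),T(\mu))$ is therefore $\sum_\nu W_{\lambda\nu}V_{\mu\nu}$,
which lies in $\delta_{\lambda\mu}+q\mathbb{Z}[[q]]$.
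\end{proof}

Let $S(\lambda)\in\cD(A)$ be the object for which $\Phi S(\lambda)$ is the
simple top of $e_\lambda R$. Let $X\in\gmod$. Since $T$ has a finite
resolution by finitely generated projectives, $\Phi X$ has finitely many
nonzero cohomology modules, all locally finite and with degrees bounded
below. By Corollary~\ref{ringel}(ii), it follows that
\begin{equation}\label{crit}
X\text{ is isomorphic to a linear tilting complex}
\iff (X,S)\text{ is pure}.
\end{equation}
In particular, $(\Delta,S)$ and $(\pn,S)$ are pure.

We now use the notation of Section~\ref{s4} with
\begin{displaymath}
\mathcal{T}=\cD(A),\qquad (1)=[1]\sh{-1},\qquad \sD_\lambda=\pn(\lambda).
\end{displaymath}
This automorphism does not change weights, and $(X,Y)$ is pure if and only if
$\Mor(X,Y[i])=0$ for all $i\neq0$. By Proposition~\ref{filt}(ii), if $X$ has
finite dimensional total cohomology and $(\Delta,X)$ is pure, then $X$ is an
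iterated extension of objects $\pn(\mu)(n)$ with
$\Ext^*(\Delta(\mu),X)\neq0$.

\begin{lemma}\label{cone}
There is a distinguished triangle
$\pn(\lambda)\to S(\lambda)\to C_\lambda\to{}$ with
$C_\lambda\in\cF_{\succ\lambda}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{orth}(ii) for $R$, the module
$\Phi\pn(\lambda)=\pn^R(\lambda)^*$ is finite dimensional. Its top is
$\Phi S(\lambda)$, and its other composition factors are shifts of
$\Phi S(\mu)$, $\mu\succ\lambda$. This gives a triangle in which $C_\lambda$
lies in the triangulated subcategory generated by the $S(\mu)\sh{j}$,
$\mu\succ\lambda$. By descending induction, that subcategory is also
generated by the $\pn(\mu)\sh{j}$, $\mu\succ\lambda$. So $C_\lambda$ has
finite dimensional total cohomology, and $\Ext^*(\Delta(\mu),C_\lambda)=0$
unless $\mu\succ\lambda$. For $\mu\succ\lambda$, this space equals
$\Ext^*(\Delta(\mu),S(\lambda))$ by Lemma~\ref{orth}(i). Hence
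$(\Delta,C_\lambda)$ is pure, and Proposition~\ref{filt}(ii) applies.
\end{proof}

\begin{proposition}\label{koszul}
Each $L(\lambda)$ is isomorphic in $\cD(A)$ to a linear complex of tilting
modules. The algebra $A$ is Koszul and standard Koszul, and $R$ is balanced.
\end{proposition}

\begin{proof}
By \eqref{pos} we have $\wt(L,\pn)\leq0$. As $S\in\cF$ by Lemma~\ref{cone},
we get $\wt(L,S)\leq0$. We prove $\wt(L(\lambda),S)\geq0$ by ascending
induction on $\lambda$. Put $Q_\lambda=\pn(\lambda)/L(\lambda)$ and consider,
for $i+j<0$, the exact sequence
\begin{displaymath}
\ext^i(\pn(\lambda),S\sh{j})\to\ext^i(L(\lambda),S\sh{j})\to
\ext^{i+1}(Q_\lambda,S\sh{j}).
\end{displaymath}
The left term vanishes by purity. The module $Q_\lambda$ has finitely many
composition factors, each of the form $L(\mu)\sh{d}$ with $\mu\prec\lambda$
and $d\geq1$. Since $(i+1)+(j-d)<0$, the right term vanishes by induction.
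Thus $(L,S)$ is pure, and \eqref{crit} gives the first claim.

Let $X$ and $Y$ be linear complexes of tilting modules. By
Corollary~\ref{ringel}(ii), every morphism $X\to Y[i]\sh{j}$ in $\cD(A)$ is
represented by a chain map. Its components are matrices over $R_{i+j}$, so
$\wt(X,Y)\geq0$. This applies to the pairs $(L,L)$, $(\Delta,L)$ and
$(L,\pn)$, which are therefore pure by \eqref{pos}. Finally, $R$ is adapted
and its Ringel dual $A$ is standard Koszul. So $R$ is balanced by
Corollary~\ref{ringel}(iii).
\end{proof}

\begin{proposition}\label{triple}
The triple $(L,\pn,S)$ is stratifying for $\preceq^{\op}$. Consequently,
$E=E(A)$ is standardly stratified for $\preceq^{\op}$ and adapted,
\begin{displaymath}
\Delta^E(\lambda)=\Mor(L,\pn(\lambda)),\qquad
\pn^E(\lambda)^*=\Mor(\Delta(\lambda),L),
\end{displaymath}
and there is an isomorphism of graded algebras $R(E(A))\cong E(R(A))$ which
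preserves each $e_\lambda$.
\end{proposition}

\begin{proof}
Consider the triangle $Q_\lambda[-1]\to L(\lambda)\to\pn(\lambda)\to{}$. By
Lemma~\ref{orth}(ii) and \eqref{supp}, $\Ext^*(\Delta(\mu),Q_\lambda[-1])$
vanishes unless $\mu\prec\lambda$. For $\mu\prec\lambda$ it equals
$\Ext^*(\Delta(\mu),L(\lambda))$ by Lemma~\ref{orth}(i). Since $(\Delta,L)$
is pure, Proposition~\ref{filt}(ii) gives
$Q_\lambda[-1]\in\cF_{\prec\lambda}$. Together with Lemma~\ref{cone}, this is
(S1) for the opposite preorder.

Condition (S2) is the purity of $(L,\pn)$ and $(\pn,S)$. Condition (S3)
follows from parts (ii) and (iii) of Lemma~\ref{orth}. For (S4), we have
$\Mor(L,L)=E(A)^{\op}$ by definition, while $\Phi$ gives
\begin{displaymath}
\Mor(S,S)\cong E(R^{\op})^{\op}\cong E(R).
\end{displaymath}
Now apply Theorem~\ref{stand}, with $\sN=\Delta(\lambda)$.
\end{proof}

It remains to find linear resolutions over $E(A)$. The following fact is
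classical (see \cite{GM}), and we include its proof.

\begin{lemma}\label{dualmod}
Let $B$ be a Koszul algebra, and let $M$ be a locally finite $B$-module with
$M_{<0}=0$ such that $(M,L)$ is pure, where $L=B_0$. Then the
$\Mor(L,L)$-module $\Mor(M,L)$ has a linear projective resolution.
\end{lemma}

\begin{proof}
Define $M'$ by the exact sequence $0\to M'\sh{-1}\to M\to M_0\to0$, so that
$M'_{<0}=0$. Each restriction map
$\ext^i(M,L\sh{j})\to\ext^i(M',L\sh{j+1})$ is zero: its source vanishes for
$i+j\neq0$, and its target vanishes for $i+j=0$ by \eqref{pos}. So the long
exact sequence breaks into the short exact sequences
\begin{displaymath}
0\to\ext^{i-1}(M',L\sh{j+1})\to\ext^i(M_0,L\sh{j})\to\ext^i(M,L\sh{j})\to0.
\end{displaymath}
Since $(M_0,L)$ is pure, so is $(M',L)$. Summing over $i+j=0$, we get an exact
sequence of modules
\begin{displaymath}
0\to\Mor(M',L)\sh{-1}\to\Mor(M_0,L)\to\Mor(M,L)\to0,
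\end{displaymath}
whose middle term is projective and generated in degree zero. Repeat with
$M'$ in place of $M$, and splice the sequences.
\end{proof}

\begin{corollary}\label{sk}
The algebra $E(A)$ is standard Koszul.
\end{corollary}

\begin{proof}
Use the formulae of Proposition~\ref{triple}. Lemma~\ref{dualmod} for the
$A$-module $\Delta(\lambda)$ gives a linear projective resolution of
$\pn^E(\lambda)^*$. By duality, $A^{\op}$ is Koszul,
$(\pn(\lambda)^*,L^*)$ is pure, and
$\Delta^E(\lambda)\cong\Mor(\pn(\lambda)^*,L^*)$. So Lemma~\ref{dualmod} for
the $A^{\op}$-module $\pn(\lambda)^*$ gives a linear projective resolution of
$\Delta^E(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{koszul} gives (i) and (iii), and shows that $R(A)$ is
balanced. Both $R(E(A))$ and $E(R(A))$ are then standardly stratified for
$\preceq$, and Proposition~\ref{triple} gives (iv). By Corollary~\ref{sk} for
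the balanced algebra $R(A)$, the algebra $R(E(A))\cong E(R(A))$ is standard
Koszul. As $E(A)$ is adapted, it is balanced by Corollary~\ref{ringel}(iii).
Its Ringel dual $R(E(A))\cong E(R(A))$ is then balanced by
Proposition~\ref{koszul}. This proves (ii).
\end{proof}

\section{Examples}\label{s6}

\begin{example}
{\rm
Suppose that $\sim$ has only one class. Then $\Delta=T=P$ and $\pn=S=L$, and
being balanced means being Koszul. The two triples are $(P,P,P)$ and
$(L,L,L)$. We have $R(A)=A^{\op}$, and statement (iv) becomes the isomorphism
$E(A)^{\op}\cong E(A^{\op})$.
}
\end{example}

\begin{example}
{\rm
Let $A$ be the tensor product of $\Bbbk[x]$ with the path algebra of the
quiver $1\to2$, where $x$ and the arrow have degree one and $1\prec2$. This
algebra is balanced, see \cite[Section~6]{Ma2}. We have
$T(1)=\Delta(1)$, $T(2)=P(1)\sh{1}$ and $\pn(1)=L(1)$, while $\pn(2)$ has
socle $L(2)$ and top $L(1)\sh{1}$. Computing $\Ext^*(T,{}_-)$ gives
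\begin{displaymath}
S(1)=L(2)[1]\sh{-1},\qquad S(2)=\pn(2).
\end{displaymath}
The only nontrivial triangles in (S1) for $(L,\pn,S)$ are
\begin{displaymath}
\pn(1)[-1]\sh{1}\to L(2)\to\pn(2)\to{}
\quad\text{and}\quad
\pn(1)\to S(1)\to\pn(2)[1]\sh{-1}\to{}.
\end{displaymath}
Applying $\Mor(L,{}_-)$ to them gives the standard filtrations of $P^E(2)$
and of $T^E(1)\cong P^E(2)\sh{1}$, where $E=E(A)$.
}
\end{example}

\end{document}
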